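\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{prop}{section}

\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
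\DeclareMathOperator{\End}{End}

\begin{document}

\title[A saturation theorem for Kostka polynomials]{A saturation theorem for
generalized Kostka polynomials and fermionic formulas of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutson and Tao proved that a Littlewood--Richardson coefficient is nonzero as
soon as one of its dilations is. We prove the graded form of this statement
conjectured by Kirillov. The lowest and highest degrees of a parabolic Kostka
polynomial indexed by two partitions, and hence of every classically restricted
one-dimensional sum and fermionic formula of type $A^{(1)}$, are homogeneous
piecewise linear functions. The two extreme coefficients satisfy the analogue of
Fulton's conjecture and are polynomial under dilation. These results hold for
the Schur coefficients of all Catalan functions of dominant weight.
\end{abstract}

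\maketitle

\section{Introduction}

The Kostka polynomial $K_{\la\mu}(q)$ is the first example of a one-dimensional
sum $X$, the generating function of highest weight paths by energy. Kirillov and
Reshetikhin \cite{KR} rewrote it as a fermionic formula $M$, the generating
function of rigged configurations. The identity $X=M$ was conjectured for general
tensor products of Kirillov--Reshetikhin crystals in \cite{HKOTY}. It was proved
for type $A^{(1)}$ in \cite{KSS}, and for powers of the simplest crystal of each
nonexceptional type in \cite{OSS}.

Both sides of $X=M$ are sums of positive terms, but neither shows which terms are
present. Is there a path of weight $\la$ at all? If so, what are the least and the
greatest energy of such a path, and how many paths attain them? On the fermionic
side these are integer optimization problems whose number of variables grows with
the weights. They are nontrivial already in type $A$, where the first question
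contains the nonvanishing problem for Littlewood--Richardson coefficients.

For those coefficients the behavior under dilation is governed by three theorems.
Put $c(N)=c^{N\la}_{N\alpha,N\beta}$. If $c(N)\ne0$ for some $N\ge1$, then
$c(1)\ne0$ (saturation, \cite{KT}). If $c(1)=1$, then $c(N)=1$ for all $N$
(Fulton's conjecture, \cite{KTW}). Finally, $c(N)$ is a polynomial in $N$
\cite{DW2,Ra}. The naive graded version of saturation is false, since
\begin{equation}\label{eq:example}
K_{(2,2),(1^4)}(q)=q^2+q^4,\qquad K_{(4,4),(2^4)}(q)=q^4+q^6+q^8 .
\end{equation}
Here $q^6$ occurs in the dilation although $q^3$ does not occur in the original.
The two ends, however, do scale. Kirillov \cite{Ki} conjectured that this is so
for all parabolic Kostka polynomials, a family that includes the one-dimensional
sums of type $A^{(1)}$. This is his generalized saturation conjecture. He also
proposed analogues of the other two theorems for the extreme coefficients. For
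$K_{\la\mu}(q)$ the top term is known explicitly, and for sequences of rectangles
the top degree is studied in \cite{Ki} by means of the fermionic formula. To our
knowledge the conjecture has remained open in general.

In this paper we prove the generalized saturation conjecture for dominant weights,
together with the analogues of Fulton's conjecture and of polynomiality
(Theorem~\ref{thm:kostka}). The proof applies to the Schur coefficients of any
Catalan function of dominant weight \cite{BMPS}. The three theorems above are the
case in which the polynomial is a monomial. The main step is a theorem on graded
semi-invariants of quivers with flags (Theorem~\ref{thm:main}), whose proof is
self-contained.

The proof draws on several earlier ideas. Determinantal semi-invariants and the
study of a general element of a kernel come from Schofield \cite{Sc}. They were
applied to saturation and to Fulton's conjecture by Derksen and Weyman \cite{DW1}
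and by Belkale \cite{B1,B2}. Those results do not apply directly here, because our
linear maps must lower a flag and because the degree has to be controlled. To
control it we use a form of Langton's semistable reduction \cite{La}. The principle
that multiplicities on a face of a cone are computed on a fixed locus is
Ressayre's \cite{Re1}; see \cite{Re2} for its use with affine Lie algebras.

We treat only type $A$ and dominant weights. Some restriction on the type is
necessary (Remark~\ref{rem:typeC}), and by \eqref{eq:example} the theorem does not
extend to the interior coefficients.

\section{Kostka polynomials and one-dimensional sums}

\subsection{Root ideals}
A vector in $\Z^n$ is \textit{dominant} if it is weakly decreasing. Let
$h:\{0,\dots,n\}\to\{0,\dots,n\}$ be weakly increasing, with $h(0)=0$ and $h(p)<p$
for $p\ge1$. The set $\Psi=\{(p',p)\mid 1\le p'\le h(p)\}$ is called a
\textit{root ideal}. Define polynomials $P^\Psi(\beta;q)$ by
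\[
\prod_{(p',p)\in\Psi}\frac{1}{1-q\,x_{p'}/x_p}=\sum_{\beta\in\Z^n}P^\Psi(\beta;q)\,x^\beta .
\]
For dominant $\la,\mu\in\Z^n$ and $\rho=(n-1,\dots,1,0)$ put
\begin{equation}\label{eq:K}
K^\Psi_{\la\mu}(q)=\sum_{w\in S_n}\mathrm{sgn}(w)\,P^\Psi\bigl(w(\la+\rho)-\mu-\rho;q\bigr).
\end{equation}
These are the Schur coefficients of the Catalan functions, which include the
$k$-Schur functions \cite{BMPS}. For $h(p)=p-1$ one obtains $K_{\la\mu}(q)$. Given
a composition $\eta$ of $n$, cut $\{1,\dots,n\}$ into consecutive blocks of sizes
$\eta_j$, and let $\Psi(\eta)$ consist of the pairs $p'<p$ in different blocks.
Then $K^{\Psi(\eta)}_{\la\mu}(q)$ is the \textit{parabolic Kostka polynomial} of
\cite{SW,Ki}.

If $K^\Psi_{\la\mu}\ne0$, denote its lowest and highest degrees by $a^-(\la,\mu)$
and $a^+(\la,\mu)$, and the corresponding coefficients by $b^-(\la,\mu)$ and
$b^+(\la,\mu)$.

\subsection{One-dimensional sums}
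Let $B=B^{\eta_1,s_1}\otimes\dots\otimes B^{\eta_k,s_k}$ be a tensor product of
Kirillov--Reshetikhin crystals of type $A^{(1)}_\ell$, ordered so that
$s_1\ge\dots\ge s_k$. Let $\la$ be a partition of $\sum_j\eta_js_j$ with at most
$\ell+1$ parts. We write $\Xb(\la,B;q)$ and $\Mb(\la,B;q)$ for the one-dimensional
sum and the fermionic formula, normalized as in \cite{OSS}. Thus $\Mb$ counts
rigged configurations by the statistic $cc$. Put $n=\sum_j\eta_j$ and
\[
\mu=(s_1^{\eta_1},\dots,s_k^{\eta_k}),\qquad
\|B\|=\sum_{i<j}\min(\eta_i,\eta_j)\min(s_i,s_j).
\]
If $\la$ has more than $n$ parts, then $\Xb=\Mb=0$. Otherwise, by \cite{Sh,KSS},
\begin{equation}\label{eq:XMK}
\Xb(\la,B;q)=\Mb(\la,B;q)=q^{\|B\|}K^{\Psi(\eta)}_{\la\mu}(q^{-1}).
\end{equation}

\subsection{Cohomology}
Let $\cY_\Psi$ be the variety of pairs $(F,X)$, where $F$ is a complete flag in
$\C^n$ and $X$ is an endomorphism with $XF^p\subset F^{h(p)}$ for all $p$. Put
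$L_\mu=\bigotimes_p(F^p/F^{p-1})^{-\mu_p}$. The cohomology of $L_\mu$ is graded by
the degree in $X$. Let $V_\la$ be the irreducible $GL_n$-module of highest weight
$\la$. By Bott's theorem, \eqref{eq:K} is the graded multiplicity of $V_\la^*$ in
$\sum_i(-1)^iH^i(\cY_\Psi,L_\mu)$.

\begin{theorem}[\cite{Br,Ka}]\label{thm:vanish}
If $\mu$ is dominant, then $H^i(\cY_\Psi,L_\mu)=0$ for $i>0$.
\end{theorem}

The case where $\Psi=\Psi(\eta)$ and $\mu$ is constant on blocks is due to Broer
\cite{Br}. It covers $K_{\la\mu}(q)$ and all the polynomials \eqref{eq:XMK}. The
general case was conjectured by Chen and Haiman and proved by Kato \cite{Ka}.

\section{Flagged representations and the saturation theorem}

\subsection{Flagged representations}
Fix a finite quiver $Q=(Q_0,Q_1)$, in which loops and cycles are allowed, and an
integer $r\ge1$. For each arrow $a$ fix a weakly increasing map
$h_a:\{0,\dots,r\}\to\{0,\dots,r\}$ with $h_a(0)=0$ and $h_a(p)<p$ for $p\ge1$.

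A \textit{flag} in a vector space is a chain $F^0\subset F^1\subset\dots\subset F^r$
from $0$ to the whole space with $\dim F^p/F^{p-1}\le1$. Call $p$ a \textit{jump}
if $F^p\ne F^{p-1}$. A \textit{flagged representation} $E=(V,F,F',X)$ over a field
containing $\C$ consists of
\begin{enumerate}
\item a finite-dimensional space $V=\bigoplus_{i\in Q_0}V_i$ and two flags
$F_i,F'_i$ in each $V_i$;
\item for each arrow $a:i\to j$, a linear map $X_a:V_i\to V_j$ with
$X_aF_i^p\subset F_j^{h_a(p)}$ for all $p$.
\end{enumerate}
No condition relates $X$ to $F'$. Note that paths of length at least $r$ act by
zero. The \textit{type} of $E$ is the collection $\bt=(I_i,I'_i)_{i\in Q_0}$ of the
sets of jumps of $F_i$ and $F'_i$.

All subspaces of $V$ are understood to be $Q_0$-graded. A subspace $S$ and the
quotient $V/S$ inherit flags, and their sets of jumps partition those of $V$. If
$S$ is stable under all $X_a$, we call it a \textit{subrepresentation}. Then $S$
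and $E/S$ are again flagged representations.

A \textit{weight} is a collection $\sigma=(\mu_i,\nu_i)_{i\in Q_0}$ of dominant
vectors in $\Z^r$. Put
\[
\sigma(V)=\sum_{i\in Q_0}\Bigl(\sum_{p\in I_i}\mu_{i,p}+\sum_{p\in I'_i}\nu_{i,p}\Bigr),
\]
and use the same formula for subquotients of $V$. Then
$\sigma(T)=\sigma(S)+\sigma(T/S)$ for $S\subset T$.

\subsection{Semi-invariants}
Fix a type $\bt$ and a complex space $V$ of the corresponding dimensions, and let
$G=\prod_iGL(V_i)$. The flagged representations of type $\bt$ on $V$ form a vector
bundle $\cY=\cY(\bt)$ over a product of flag varieties. In particular $\cY$ is
smooth and irreducible. Define
\[
L_\sigma=\bigotimes_{i}\Bigl(\bigotimes_{p\in I_i}(F_i^p/F_i^{p-1})^{-\mu_{i,p}}\otimes
\bigotimes_{p\in I'_i}(F_i'^p/F_i'^{p-1})^{-\nu_{i,p}}\Bigr),
\qquad H(\sigma)=H^0(\cY,L_\sigma)^G .
\]
Concretely, let $e=(e_{i,p})_{p\in I_i}$ and $e'=(e'_{i,p})_{p\in I'_i}$ be bases
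adapted to $F$ and $F'$. An element of $H(\sigma)$ is a $G$-invariant regular
function $f(e,e',X)$ that is unchanged by unitriangular changes of $e$ and $e'$,
and is homogeneous of degree $\mu_{i,p}$ in $e_{i,p}$ and $\nu_{i,p}$ in $e'_{i,p}$.

Let $m\in\Z^{Q_1}$ and write $\ve^mX=(\ve^{m_a}X_a)_a$. We say that $f$ has
\textit{$m$-degree} $d$ if $f(e,e',\ve^mX)=\ve^df(e,e',X)$. This gives a grading
$H(\sigma)=\bigoplus_dH(\sigma)_d$.

Suppose that $Q$ has one vertex and one loop, that $r=n$, and that every $p$ is a
jump of both flags. Then $\cY$ is the product of $\cY_\Psi$ and a flag variety. Take
$m=1$ and $\sigma=(\mu,\nu)$ with $\nu=(-\la_n,\dots,-\la_1)$. The sections of
$L_\nu$ on the flag variety form the module $V_\la$, so Theorem~\ref{thm:vanish}
gives
\begin{equation}\label{eq:KH}
K^\Psi_{\la\mu}(q)=\sum_d q^d\dim H(\sigma)_d .
\end{equation}

\subsection{The saturation theorem}

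\begin{theorem}\label{thm:main}
Fix a type, a weight $\sigma$ and $m\in\Z^{Q_1}$. Suppose that $H(N\sigma)\ne0$ for
some $N\ge1$.
\begin{enumerate}
\item There is an integer $a$ such that, for every $N\ge1$, the space $H(N\sigma)$
is nonzero and its lowest $m$-degree is $Na$.
\item If $\dim H(\sigma)_a=1$, then $\dim H(N\sigma)_{Na}=1$ for every $N\ge1$.
\end{enumerate}
\end{theorem}

Since $m$ is arbitrary, part (1) says that the convex hull of the multidegrees
occurring in $H(N\sigma)$ is $N$ times the one for $H(\sigma)$.

\begin{theorem}\label{thm:kostka}
Let $\Psi$ be a root ideal and let $\la,\mu$ be dominant.
\begin{enumerate}
\item If $K^\Psi_{N\la,N\mu}\ne0$ for some $N\ge1$, then $K^\Psi_{\la\mu}\ne0$. The
pairs $(\la,\mu)$ with $K^\Psi_{\la\mu}\ne0$ are exactly the integer points of a
rational polyhedral cone.
\item On this cone $a^-$ is a convex and $a^+$ a concave piecewise linear function,
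and
\[
a^\pm(N\la,N\mu)=N\,a^\pm(\la,\mu)\qquad\text{for all $N\ge1$.}
\]
\item For either sign, if $b^\pm(\la,\mu)=1$ then $b^\pm(N\la,N\mu)=1$ for all
$N\ge1$.
\item If $K^\Psi_{\la\mu}\ne0$, then $b^-(N\la,N\mu)$ and $b^+(N\la,N\mu)$ are
polynomials in $N$ for $N\ge0$.
\end{enumerate}
\end{theorem}

Let $B_N$ be obtained from $B$ by replacing every $s_j$ with $Ns_j$. Since
$\|B_N\|=N\|B\|$, Theorem~\ref{thm:kostka} and \eqref{eq:XMK} yield the following.

\begin{cor}\label{cor:XM}
In type $A^{(1)}_\ell$, the crystal $B_N$ has a highest weight path of weight $N\la$
if and only if $B$ has one of weight $\la$. In that case the lowest and highest
degrees of $\Xb(N\la,B_N;q)=\Mb(N\la,B_N;q)$ are $N$ times those for $N=1$. The
number of paths, or of rigged configurations, of either extreme degree is a
polynomial in $N$. It is identically $1$ if it equals $1$ for $N=1$.
\end{cor}

\begin{remark}
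Let $\alpha,\beta,\gamma$ be partitions with at most $l$ parts, and let
$s\ge\beta_1$. Take $\eta=(l,l)$, $\la=(\gamma+(s^l),0^l)$ and
$\mu=(\alpha+(s^l),\beta)$. Then
$K^{\Psi(\eta)}_{\la\mu}(q)=c^\gamma_{\alpha\beta}\,q^{|\beta|}$. So
Theorem~\ref{thm:kostka} contains the three theorems on Littlewood--Richardson
coefficients recalled in the introduction.
\end{remark}

\begin{remark}\label{rem:typeC}
Corollary~\ref{cor:XM} fails in type $C_2^{(1)}$. There $B^{2,1}$ and $B^{2,2}$
correspond to the vector representation of $\mathfrak{so}_5$ and to its traceless
symmetric square. The third tensor power of the second has an invariant, while that
of the first has none.
\end{remark}

Theorems~\ref{thm:main} and~\ref{thm:kostka} are proved in section~\ref{sec:proof}.

\section{Filtrations and determinants}

\subsection{Filtrations}
An \textit{$m$-filtration} of $E$ is a decreasing chain of subspaces $V^{\ge k}$,
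$k\in\Z$, equal to $V$ for $k\ll0$ and to $0$ for $k\gg0$, such that
\[
X_aV_i^{\ge k}\subset V_j^{\ge k-m_a}\qquad\text{for every arrow $a:i\to j$.}
\]
Such a filtration always exists. Indeed, choose a positive integer $c\ge\max_a|m_a|$
and let $V^{\ge k}$ be the sum of the $F_i^p$ with $-cp\ge k$. This works because
$h_a(p)<p$.

For $p\in I_i$ let $k_{i,p}$ be the largest $k$ such that $p$ is a jump of the flag
induced by $F_i$ on $V_i^{\ge k}$. Define $k'_{i,p}$ in the same way from $F'_i$. We
call $\tau=(k_{i,p},k'_{i,p})$ the \textit{levels} of the filtration and put
\[
\langle\sigma,\tau\rangle=\sum_i\Bigl(\sum_{p\in I_i}\mu_{i,p}k_{i,p}
+\sum_{p\in I'_i}\nu_{i,p}k'_{i,p}\Bigr).
\]
Summation by parts shows that
\begin{equation}\label{eq:sum}
\langle\sigma,\tau\rangle=\sum_{k\in\Z}\sigma(V^{\ge k})\qquad\text{if $\sigma(V)=0$.}
\end{equation}

Let $Q^m$ be the quiver with vertices $(i,k)$ and arrows
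$(a,k):(i,k)\to(j,k-m_a)$. Here $k$ runs over a finite interval containing all
levels. The arrow $(a,k)$ carries the function $h_a$, and the vertex $(i,k)$ carries
the weight $(\mu_i,\nu_i)$. With the induced flags and maps, the associated graded
object $\gr E$ is a flagged representation of $Q^m$. Its type depends only on
$\tau$. Conversely, summing over $k$ turns any flagged representation of $Q^m$ of
this type into one of $Q$ of type $\bt$, equipped with an $m$-filtration of levels
$\tau$. In particular, elements of $H(\sigma)$ can be evaluated at $\gr E$.

Two filtrations of a vector space have a common adapted basis. So we may choose $e$
and $e'$ in such a way that $V^{\ge k}$ is spanned by the $e_{i,p}$ with
$k_{i,p}\ge k$, and also by the $e'_{i,p}$ with $k'_{i,p}\ge k$. Their classes are
adapted bases of $\gr E$. Sections are compared at $E$ and at $\gr E$ using these
bases.

\begin{lemma}\label{lem:bound}
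Let $f\in H(\sigma)_d$, and let $E$ have an $m$-filtration with levels $\tau$. If
$f(E)\ne0$, then $d\ge\langle\sigma,\tau\rangle$. If $d=\langle\sigma,\tau\rangle$,
then $f(E)=f(\gr E)$.
\end{lemma}

\begin{proof}
Let $g$ multiply $e_{i,p}$ by $\ve^{k_{i,p}}$. Put
\[
X(\ve)=g\,(\ve^mX)\,g^{-1},\qquad e'_{i,p}(\ve)=\ve^{-k'_{i,p}}g\,e'_{i,p}.
\]
Both are polynomial in $\ve$. The vectors $e'(\ve)$ form a basis for every $\ve$.
The maps $X(\ve)$ satisfy the conditions imposed by $F$, because $g$ preserves $F$.
At $\ve=0$ the triple $(e,e'(\ve),X(\ve))$ is $\gr E$. Invariance and homogeneity
give
\begin{equation}\label{eq:scale}
\ve^df(e,e',X)=f(ge,ge',X(\ve))=\ve^{\langle\sigma,\tau\rangle}f(e,e'(\ve),X(\ve)).
\end{equation}
The last factor is a polynomial in $\ve$ with constant term $f(\gr E)$. Both claims
follow.
\end{proof}

Taking all $m_a=-1$ in the lemma bounds the total degree in $X$. Hence $H(\sigma)$
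is finite-dimensional, and
\begin{equation}\label{eq:H0}
H(0)=\C .
\end{equation}

\subsection{Semistability}
Following King \cite{Kg}, call $E$ \textit{semistable} if $\sigma(V)=0$ and
$\sigma(S)\le0$ for every subrepresentation $S$ defined over the algebraic closure
of the ground field.

\begin{lemma}\label{lem:ss}
\begin{enumerate}
\item If $f(E)\ne0$ for some $f\in H(N\sigma)$ with $N\ge1$, then $E$ is semistable.
\item The set of $E\in\cY$ having a subrepresentation $S$ with
$\sigma(S)>\sigma(V)$ is closed. The points of this closed set over any
algebraically closed extension of $\C$ have the same description.
\item If $\sigma(V)=0$ and $E$ is not semistable, then $E$ has a subrepresentation
$S$ with $\sigma(S)>0$ defined over the ground field.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma~\ref{lem:bound} with $m=0$, so that $d=0$. The filtrations with all
levels equal to $1$, or all equal to $-1$, give $\sigma(V)=0$. The filtration with
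$V^{\ge0}=V$, $V^{\ge1}=S$ and $V^{\ge2}=0$ gives $\sigma(S)\le0$.

For (2) and (3), note that $\sigma(S)$ is the sum of a linear function of the
$\dim S_i$ and of
\[
\sum_{i}\sum_{p<r}\Bigl((\mu_{i,p}-\mu_{i,p+1})\dim(S_i\cap F_i^p)
+(\nu_{i,p}-\nu_{i,p+1})\dim(S_i\cap F_i'^p)\Bigr),
\]
where all coefficients are nonnegative. Thus, for fixed dimensions of the $S_i$, the
pairs $(E,S)$ in (2) form a closed subset of the product of $\cY$ with
Grassmannians. Its projection to $\cY$ is closed, which proves (2).

The same expression gives $\sigma(S+T)+\sigma(S\cap T)\ge\sigma(S)+\sigma(T)$. So
the subrepresentations over the algebraic closure that maximize $\sigma$ are closed
under sums. The largest of them is Galois stable, and (3) follows.
\end{proof}

\subsection{Determinants}
Adding a constant to all $\mu_{i,p}$ and subtracting it from all $\nu_{i,p}$ changes
neither $L_\sigma$ nor the numbers $\sigma(S)$. We may therefore assume that
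$\mu_{i,p}\ge0\ge\nu_{i,p}$. Put $\mu_{i,r+1}=\nu_{i,0}=0$. Let $\mathsf C$ be a list
containing each pair $(i,p)$ with $1\le p\le r$ exactly $\mu_{i,p}-\mu_{i,p+1}$
times. Let $\mathsf R$ be a list containing each pair $(i,p)$ with $0\le p<r$
exactly $\nu_{i,p}-\nu_{i,p+1}$ times. For $E$ of any type define
\[
U(E)=\bigoplus_{(i,p)\in\mathsf C}F_i^p,\qquad
W(E)=\bigoplus_{(i,p)\in\mathsf R}V_i/F_i'^p .
\]
Then $\dim U(E)-\dim W(E)=\sigma(V)$ and $L_\sigma=(\det U)^{-1}\otimes\det W$. Both
$U$ and $W$ take the sequence $0\to S\to E\to E/S\to0$ to an exact sequence.

Let $\cA$ be the space of $\mathsf R\times\mathsf C$ matrices whose entry in row
$(j,p')$ and column $(i,p)$ is a linear combination of the paths from $i$ to $j$ of
length less than $r$. Paths of length zero are included. Evaluating paths at $X$
gives a linear map
\[
\varphi_{A,E}:U(E)\to W(E)\qquad(A\in\cA).
\]
It is linear in $A$ and compatible with subrepresentations and quotients. If
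$\sigma(V)=0$, then
\[
\theta_A=\det\varphi_{A,E}\in H(\sigma).
\]

For $u\in U(E)$ let $S(u)$ be the subrepresentation generated by the components of
$u$. Then $u\in U(S(u))$. Since the rows of $A$ can be chosen independently,
\begin{equation}\label{eq:generate}
\{\varphi_{A,E}(u)\mid A\in\cA\}=W(S(u)).
\end{equation}

For a type $\bt$ let $c(\bt)$ be the minimum of $\dim\coker\varphi_{A,E}$ on
$\cY(\bt)\times\cA$. Let $\cD\subset\cY(\bt)\times\cA$ be the closed set on which
$\varphi_{A,E}$ is not injective. The next lemma adapts an argument of Schofield
\cite[\S5]{Sc}.

\begin{lemma}\label{lem:reduce}
Let $Z\subset\cY(\bt)$ be a closed subset such that $Z\times\cA$ is an irreducible
component of $\cD$. Then there is a type $\bt''$ of smaller total dimension with the
following properties. A general $E\in Z$ has a quotient of type $\bt''$, and
$\dim\coker\varphi_{A,E}=c(\bt'')$ for general $(E,A)\in Z\times\cA$.
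\end{lemma}

\begin{proof}
For a nonzero type $\bs$, let $\cK_\bs$ be the variety of quadruples $(E,S,u,A)$ in
which $S$ is a subrepresentation of $E$ of type $\bs$, the vector $u\in U(S)$
generates $S$, and $\varphi_{A,E}(u)=0$.

We first show that $\cK_\bs$ is irreducible if it is nonempty. The subspace $S$
varies in a product of Grassmannians. Given $S$, each of $F$ and $F'$ varies in one
orbit of the connected stabilizer of $S$. The maps $X$ vary in a vector space
depending on $(S,F)$. Its dimension is constant because these pairs form one
$G$-orbit. The vector $u$ varies in an open subset of the vector bundle $U(S)$.
Finally, $A$ varies in the kernel of the linear map $\cA\to W(S)$,
$A\mapsto\varphi_{A,E}(u)$, which is surjective by \eqref{eq:generate}. This proves
irreducibility.

The images of the finitely many $\cK_\bs$ cover $\cD$. So for some $\bs$ the closure
of the image contains $Z\times\cA$. This closure is irreducible and lies in $\cD$,
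hence it equals $Z\times\cA$. Fix this $\bs$, and let $\bt''$ be the type of $E/S$.
A general $E\in Z$ then has a quotient of type $\bt''$.

Let $(E,S,u,A)$ be a general point of $\cK_\bs$. Then $\varphi_{A,E}$ has maximal
rank among the maps $\varphi_{A',E}$ with $A'\in\cA$. It follows that
\[
\varphi_{A',E}(\ker\varphi_{A,E})\subset\im\varphi_{A,E}\qquad\text{for all $A'$,}
\]
since otherwise $\varphi_{A+zA',E}$ would have larger rank for general $z\in\C$.
By \eqref{eq:generate} we get $W(S)\subset\im\varphi_{A,E}$, and therefore
\[
\coker\varphi_{A,E}\cong\coker\varphi_{A,E/S}.
\]

It remains to show that the general value of $\dim\coker\varphi_{A,E/S}$ on
$\cK_\bs$ is $c(\bt'')$. This function is upper semicontinuous and at least
$c(\bt'')$, so one point with that value suffices. The projection $\cK_\bs\to\cA$ is
dominant. Hence we can choose $(E,S,u,A)\in\cK_\bs$ and $E''\in\cY(\bt'')$ with
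$\dim\coker\varphi_{A,E''}=c(\bt'')$. The direct sum $S\oplus E''$ is a flagged
representation of type $\bt$, and the equation $\varphi_A(u)=0$ involves only $S$.
So $(S\oplus E'',S,u,A)$, transported to $V$, is the required point.
\end{proof}

\begin{prop}\label{prop:theta}
Suppose that some flagged representation of type $\bt$, over some field containing
$\C$, is semistable.
\begin{enumerate}
\item There is $A\in\cA$ with $\theta_A\ne0$.
\item If all $\theta_A$ vanish on a prime divisor $D\subset\cY(\bt)$, then no point
of $D$ is semistable.
\end{enumerate}
\end{prop}

\begin{proof}
We first prove the following for all types, by induction on the total dimension.
\begin{quote}
$(*)$ If $c(\bt)>0$, then every $E$ of type $\bt$ has a subrepresentation $S$ with
$\sigma(V/S)<0$.
\end{quote}
If some $\varphi_{A,E}$ is injective, then $c(\bt)=-\sigma(V)$ and we take $S=0$.
Otherwise Lemma~\ref{lem:reduce} applies with $Z=\cY(\bt)$. A general $E$ then has a
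quotient of a smaller type $\bt''$ with $c(\bt'')=c(\bt)>0$. By induction this
quotient has a quotient on which $\sigma$ is negative. So $(*)$ holds for general
$E$. By Lemma~\ref{lem:ss}(2) it holds for all $E$ over any algebraically closed
field containing $\C$.

Under the hypothesis of the proposition, $\sigma(V)=0$, and $(*)$ forces
$c(\bt)=0$. This is (1).

By (1), the set $\cD$ is the hypersurface $\theta_A(E)=0$ in $\cY(\bt)\times\cA$. In
the situation of (2), $D\times\cA$ is one of its components, and the cokernel of
$\varphi_{A,E}$ is nonzero there. By Lemma~\ref{lem:reduce}, a general $E\in D$ has a
quotient of a type $\bt''$ with $c(\bt'')>0$. By $(*)$ such an $E$ is not
semistable. Now apply Lemma~\ref{lem:ss}(2).
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:kostka}}\label{sec:proof}

Assume the hypothesis of Theorem~\ref{thm:main}. Let $\K=\C(\cY)$, and let $E_\K$ be
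the flagged representation over $\K$ given by the generic point of $\cY$. We
establish three statements.
\begin{enumerate}
\item[(I)] $E_\K$ has an $m$-filtration, defined over $\K$, for which $\gr E_\K$ is
semistable.
\end{enumerate}
Let $\tau$ be its levels and put $a=\langle\sigma,\tau\rangle$. Let $\cY^{\gr}$ be
the variety of flagged representations of $Q^m$ of the type of $\gr E_\K$. Denote
its spaces of semi-invariants by $H^{\gr}(N\sigma)$ and its determinants by
$\theta^{\gr}_A$.
\begin{enumerate}
\item[(II)] Each $\theta^{\gr}_A$ is the restriction to $\cY^{\gr}$ of an element
$f_A\in H(\sigma)_a$.
\item[(III)] If the $\theta^{\gr}_A$ span a one-dimensional space, then
$\dim H^{\gr}(N\sigma)=1$ for all $N\ge1$.
\end{enumerate}

These statements imply Theorem~\ref{thm:main}. A nonzero section does not vanish at
the generic point. So Lemma~\ref{lem:bound}, applied to $E_\K$, shows that
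$H(N\sigma)_d=0$ for $d<Na$. It also shows that the restriction map
\begin{equation}\label{eq:inj}
H(N\sigma)_{Na}\to H^{\gr}(N\sigma)
\end{equation}
is injective. By (I) and Proposition~\ref{prop:theta}(1), some $\theta_A^{\gr}$ is
nonzero. By (II), $f_A^N$ is then a nonzero element of $H(N\sigma)_{Na}$. This proves
part (1). If $\dim H(\sigma)_a=1$, then by (II) the $\theta^{\gr}_A$ span a line.
Part (2) follows from (III) and the injectivity of \eqref{eq:inj}.

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of (I)]
Choose a nonzero $f\in H(N\sigma)_d$ with $N\ge1$. Then $f(E_\K)\ne0$, so
$\sigma(V)=0$ by Lemma~\ref{lem:ss}(1). By Lemma~\ref{lem:bound}, every
$m$-filtration of $E_\K$ satisfies $\langle\sigma,\tau\rangle\le d/N$. Choose one
defined over $\K$ for which the integer $\langle\sigma,\tau\rangle$ is maximal.

Suppose that $\gr E_\K$ is not semistable. By Lemma~\ref{lem:ss}(3) it has a
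subrepresentation $S=\bigoplus_kS_k$ over $\K$ with $\sigma(S)>0$, where
$S_k\subset V^{\ge k}/V^{\ge k+1}$. Let $\tilde V^{\ge k+1}$ be the preimage of
$S_k$ in $V^{\ge k}$. These spaces decrease, since
$\tilde V^{\ge k+1}\subset V^{\ge k}\subset\tilde V^{\ge k}$. They form an
$m$-filtration because $S$ is a subrepresentation. Moreover
\[
\sigma(\tilde V^{\ge k+1})=\sigma(V^{\ge k+1})+\sigma(S_k).
\]
By \eqref{eq:sum}, the new levels $\tilde\tau$ satisfy
$\langle\sigma,\tilde\tau\rangle=\langle\sigma,\tau\rangle+\sigma(S)$. This
contradicts maximality.
\end{proof}

\begin{proof}[Proof of (II)]
Let $\cY_\tau$ be the variety of pairs consisting of a point $E\in\cY$ and an
$m$-filtration of $E$ with levels $\tau$. It is irreducible. Indeed, the filtration
varies in a product $\mathcal F$ of partial flag varieties, each of $F$ and $F'$
varies in one orbit of its stabilizer, and $X$ varies in a vector bundle. Let
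$\tilde\cY$ be the closure of $\cY_\tau$ in $\cY\times\mathcal F$, with its reduced
structure. The projection $\pi:\tilde\cY\to\cY$ is projective, and by (I) its
generic fiber has a $\K$-point.

We claim that $\pi_*\cO_{\tilde\cY}=\cO_\cY$. In the Stein factorization
$\tilde\cY\to\cY'\to\cY$, the variety $\cY'$ is integral and finite over $\cY$. Its
function field is an extension of $\K$ that admits a $\K$-homomorphism to $\K$, so it
equals $\K$. Since $\cY$ is normal, $\cY'=\cY$. This proves the claim, and hence
\begin{equation}\label{eq:stein}
H^0(\tilde\cY,\pi^*L_\sigma)=H^0(\cY,L_\sigma).
\end{equation}

Evaluating $\theta_A^{\gr}$ at $\gr E$ defines a $G$-invariant section $s$ of
$\pi^*L_\sigma$ on $\cY_\tau$. We show that $s$ extends to $\tilde\cY$. Put
\[
M=\bigoplus_{(i,p)\in\mathsf C}V_i,\qquad M'=\bigoplus_{(i,p)\in\mathsf R}V_i .
\]
Then $U(E)$ is a subspace of $M$ and $W(E)$ is a quotient of $M'$, both of the same
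dimension $t$. On $\tilde\cY$ the trivial bundles $M$ and $M'$ are filtered by
subbundles. Being an $m$-filtration is a closed condition, so $\gr X$ is defined on
all of $\tilde\cY$. The matrix $A$ therefore gives a bundle map
$\Phi_A:\gr M\to\gr M'$ on $\tilde\cY$. Over $\cY_\tau$ we have $U(\gr E)=\gr U(E)$
and $W(\gr E)=\gr W(E)$ for the induced filtrations, and $s$ is the determinant of
\[
\gr U(E)\hookrightarrow\gr M\xrightarrow{\ \Phi_A\ }\gr M'\twoheadrightarrow\gr W(E).
\]

The bundle $\bigwedge^tM$ is filtered by subbundles, with associated graded bundle
$\bigwedge^t\gr M$. Over $\cY_\tau$ the line $\det U(E)$ lies in a step of this
filtration that depends only on $\tau$. Its projection to the corresponding graded
piece is the canonical isomorphism $\det U(E)\cong\det\gr U(E)$. Containment in a
subbundle is a closed condition, so this projection extends to a bundle map
\[
\det U(E)\to\textstyle\bigwedge^t\gr M\qquad\text{on $\tilde\cY$.}
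\]
The same argument for $W(E)^*\subset M'^*$ gives a bundle map
$\bigwedge^t\gr M'\to\det W(E)$ on $\tilde\cY$. Composing these two maps with
$\bigwedge^t\Phi_A$ gives a regular section of $(\det U)^{-1}\otimes\det W$ that
extends $s$.

By \eqref{eq:stein} there is a unique $f_A\in H^0(\cY,L_\sigma)$ such that
\[
f_A(E)=\theta^{\gr}_A(\gr E)\qquad\text{on $\cY_\tau$.}
\]
It is $G$-invariant by uniqueness. Taking $E$ to be graded shows that $f_A$
restricts to $\theta^{\gr}_A$.

Finally we compute the degree. Replacing $X$ by $\ve^mX$ preserves the filtration and
replaces $\gr X$ by $\ve^m\gr X$. The automorphism that acts by $\ve^k$ in level $k$
conjugates $\ve^m\gr X$ to $\gr X$. It multiplies the basis vectors by
$\ve^{k_{i,p}}$ and $\ve^{k'_{i,p}}$. Since $\theta_A^{\gr}$ is invariant, it gets
multiplied by $\ve^{\langle\sigma,\tau\rangle}$, as in \eqref{eq:scale}. The map
$\cY_\tau\to\cY$ is dominant, so $f_A$ has $m$-degree $a$.
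\end{proof}

\begin{proof}[Proof of (III)]
Let $\theta\ne0$ span the space of the $\theta^{\gr}_A$, and let
$0\ne f\in H^{\gr}(N\sigma)$. Suppose that $f/\theta^N$ has a pole. Among the prime
divisors $D$ on which $\theta$ vanishes, choose one that minimizes
$\ord_Df/\ord_D\theta$. Write the minimum as $b/c$ with integers $b\ge0$ and
$c\ge1$. Then $b<Nc$.

The section $f^c/\theta^b$ has no poles on the smooth variety $\cY^{\gr}$, so it lies
in $H^{\gr}((Nc-b)\sigma)$. It does not vanish identically on $D$. By
Lemma~\ref{lem:ss}(1), $D$ contains semistable points. This contradicts
Proposition~\ref{prop:theta}(2). Hence $f/\theta^N$ is regular, and it is constant
by \eqref{eq:H0} for the quiver $Q^m$.
\end{proof}

\begin{remark}
The proof gives a formula for the lowest degree. It is the maximum of
$\langle\sigma,\tau\rangle$ over the levels $\tau$ of the $m$-filtrations possessed
by a general flagged representation. This set of levels does not depend on $\sigma$.
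\end{remark}

\subsection{Proof of Theorem \ref{thm:kostka}}
We are now in the setting of \eqref{eq:KH}, with $G=GL_n$.

\begin{proof}[Proof of (1), (2) and (3)]
Apply Theorem~\ref{thm:main} with $m=1$ and with $m=-1$. This gives the first
sentence of (1), the homogeneity in (2), and (3).

Let $\sigma_1,\dots,\sigma_l$ generate the monoid of weights. Each $L_{\sigma_j}$ is
pulled back from a globally generated bundle on the product of the two flag
varieties. So the total space of $\bigoplus_jL_{\sigma_j}^{-1}$ over $\cY$ is
projective over an affine space. Its ring of functions is therefore finitely
generated, and so is the subring of $G$-invariants, which is a domain. It follows
that the pairs $(\sigma,d)$ with $H(\sigma)_d\ne0$ for $m=1$ form a finitely
generated monoid. Let $\Sigma$ be the rational polyhedral cone that it spans.

Every rational point of $\Sigma$ has a positive multiple in the monoid. By the
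statements already proved, an integral weight $\sigma$ lies in the projection of
$\Sigma$ exactly when $H(\sigma)\ne0$, and the fiber of $\Sigma$ over it is then the
interval $[a^-(\la,\mu),a^+(\la,\mu)]$. This proves the remaining assertions.
\end{proof}

For part (4) we use three results about varieties over $\C$.
\begin{enumerate}
\item[(a)] If $p:T\to T'$ is a projective morphism, $T$ is smooth and
$Rp_*\cO_T=\cO_{T'}$, then $T'$ has rational singularities \cite{Ko}.
\item[(b)] The quotient of an affine variety with rational singularities by a
reductive group has rational singularities \cite{Bo}.
\item[(c)] Let $S=\bigoplus_{N\ge0}S_N\ne S_0=\C$ be a finitely generated graded
domain with rational singularities. Then its local cohomology at $S_+$ vanishes in
all degrees $N\ge0$ \cite{Fl,Wa}. Consequently $\dim S_N=\chi(\Proj S,\cO(N))$ for
$N\ge0$.
\end{enumerate}

\begin{proof}[Proof of (4)]
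Take $m=1$ or $m=-1$, and let $a$ be as in Theorem~\ref{thm:main}. Let $T$ be the
total space of $L_\sigma^{-1}$, and put
\[
R=\cO(T)=\bigoplus_{N\ge0}H^0(\cY,L_{N\sigma}).
\]
Let $\Lambda$ be the dual of the space of sections of $L_\sigma$ on the product of
the two flag varieties. There is a projective map $T\to\Lambda\times\End(V)$. It
factors as a projective surjection $T\to\Spec R$ followed by a finite map. By
Theorem~\ref{thm:vanish} and the Borel--Weil theorem, $H^i(T,\cO_T)=0$ for $i>0$. So
$\Spec R$ has rational singularities by (a).

Let $\ve\in\C^*$ act on $T$ by sending $X$ to $\ve^mX$ and scaling the fibers by
$\ve^{-a}$. Then $H(N\sigma)_d\subset R^G$ has weight $d-Na$, and
\[
S=R^{G\times\C^*}=\bigoplus_{N\ge0}H(N\sigma)_{Na}.
\]
We must show that $\dim S_N$ is a polynomial in $N$. By (b) and (c) it is enough to
show that $\cO(1)$ is invertible on $\Proj S$, with powers $\cO(N)$. This holds if
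the scaling action given by the grading is free on $\Spec S$ away from the vertex.

Suppose that scaling by $\zeta\in\C^*$ fixes a point $s$ other than the vertex. By
Theorem~\ref{thm:main} and \eqref{eq:H0}, all weights of $R^G$ are nonnegative. So $S$
is also a quotient of $R^G$, and this realizes $\Spec S$ as a closed subvariety of
$\Spec R^G$ that is fixed pointwise by the action of $\ve$. Let $Gy$ be the unique
closed $G$-orbit in $\Spec R$ over $s$. By uniqueness it is stable under all $\ve$
and under scaling by $\zeta$. Let $(w,X)\in\Lambda\times\End(V)$ be the image of
$y$. Then $w\ne0$, because $s$ is not the vertex. The orbit $G(w,X)$ is closed,
because it is the image of $Gy$ under a finite map.

Let $\Gamma\subset G\times\C^*$ be the stabilizer of the pair $(\C w,X)$. It maps
onto $\C^*$, since $Gy$ is stable under all $\ve$. The kernel is the stabilizer in
$G$ of $X$ and two partial flags. This kernel is the group of units of a subalgebra
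of $\End(V)$, so it is connected. Hence $\Gamma$ is connected.

The group $\Gamma$ acts on $w$ through a character $\chi$. Since $Gy$ is stable under
scaling by $\zeta$, we have $\zeta\in\chi(\Gamma)$. If $\chi$ were nontrivial, it
would be surjective. Then $(0,X)$ would lie in the closure of
$\Gamma(w,X)\subset G(w,X)$. This is impossible, because $G(w,X)$ is closed and
$w\ne0$. Thus $\chi$ is trivial and $\zeta=1$.
\end{proof}

\end{document}
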